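\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\gap}{{\sc Gap}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}

\title{The Configuration LP for Generalized Assignment\\ has integrality gap below $4/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the maximum generalized assignment problem (\gap), items are packed into bins of limited capacity, and the size and profit of an item may depend on its bin. The standard relaxation is the Configuration LP. In 2006 Feige and Vondr\'ak showed that the worst-case ratio between the integer optimum and the LP value is strictly greater than $1-1/e$ and at most $4/5$. To our knowledge the upper bound has not been improved since.

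We prove that $4/5$ is not the right answer. A recursive construction gives instances with ratio at most $608/773<0.7866$. In these instances sizes and profits do not depend on the bin, and every bin is \emph{one-or-all}: it holds either one item that fills it, or any subset of its smaller items.

We then determine the integrality gap of this class exactly, by a rounding procedure that matches the limit of the construction. For one-or-all bins with arbitrary bin-dependent sizes and profits, we give a rounding with ratio $3/4$. The exact gap for unrestricted \gap\ remains open.
\end{abstract}

\section{Introduction}

An instance of the \emph{maximum generalized assignment problem} (\gap) consists of a set of bins and a set of items. Bin $i$ has a capacity $c_i$ and a set $A_i$ of allowed items. An item $j\in A_i$ has size $s_{ij}\in(0,c_i]$ and profit $w_{ij}\ge0$ in bin $i$. We must assign each item to at most one bin, respecting the capacities, so that the total profit is maximized.

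The rounding theorem of Shmoys and Tardos \cite{ST93} gives a $1/2$-approximation, as Chekuri and Khanna observed \cite{CK05}. Fleischer, Goemans, Mirrokni and Sviridenko \cite{FGMS11} obtained $1-1/e-\epsilon$ from the \emph{Configuration LP}, which has a variable for every bin and every set of items that fits in it. Feige and Vondr\'ak \cite{FV06} showed that this LP can be rounded within $1-1/e+\delta$ for a small absolute constant $\delta>0$. Chakrabarty and Goel \cite{CG10} proved that any ratio above $10/11$ is NP-hard to achieve.

The \emph{integrality gap} of a class of instances is the infimum of $\OPT/\LP$ over the class, where $\OPT$ is the integer optimum and $\LP$ is the value of the Configuration LP. No algorithm whose profit is compared with the LP value can have a better guarantee. Feige and Vondr\'ak \cite{FV06} gave an instance with ratio $4/5$, and we know of no smaller ratio in the literature. This leaves two questions. Is $4/5$ the gap of \gap? If it is not, what do worse instances look like?

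\subsection{Our results}

We answer the first question in the negative. We also identify the worst instances within a class that isolates the conflict between large and small items.

Call an allowed item $j$ \emph{heavy} for bin $i$ if $s_{ij}=c_i$, and \emph{light} if $s_{ij}<c_i$. An instance is \emph{one-or-all} if the light items of every bin fit in that bin together. It is \emph{uniform} if sizes and profits depend only on the item. Uniform instances are those of the multiple knapsack problem with assignment restrictions \cite{DKKSR00}.

\begin{theorem}\label{thm:upper}
There is a uniform one-or-all instance with $\OPT/\LP\le 608/773<0.7866$. In particular, the integrality gap of the Configuration LP for \gap\ is strictly smaller than $4/5$.
\end{theorem}

The construction proceeds in rounds. Each round adds bins that must choose between a single new item and an entire copy of the previous instance. One round gives $4/5$. Further rounds lower the ratio because the intermediate instances leave part of every item uncovered by the LP solution, and later rounds use that part.

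The best ratios obtainable in this way converge to a constant $\beta^*$, defined by a one-dimensional recurrence in Section~\ref{sec:rec}. Our second result is that no other construction in the class does better.

\begin{theorem}\label{thm:exact}
The integrality gap of uniform one-or-all instances is exactly $\beta^*$, and
\[
0.7826<\frac{18}{23}\le\beta^*\le\frac{608}{773}<0.7866 .
\]
On these instances an assignment of expected profit at least $\frac{18}{23}\LP$ can be found in polynomial time.
\end{theorem}

The rounding treats the bins in order of decreasing capacity. It maintains, for every set of bins, a bound on the probability that all of them receive a heavy item. The step that preserves this bound is the recurrence of the construction, read as an inequality.

If sizes depend on the bin, there is no such order on the bins. A simpler rounding still loses little.

\begin{theorem}\label{thm:general}
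For every one-or-all instance, with arbitrary bin-dependent sizes and profits, an assignment of expected profit at least $\frac34\LP$ can be found in polynomial time.
\end{theorem}

Theorems~\ref{thm:exact} and~\ref{thm:general} concern one-or-all instances only. We do not improve the approximation ratio of unrestricted \gap.

\subsection{Other related work}

Nutov, Beniaminy and Yuster \cite{NBY06} obtained the ratio $1-1/e$ for profits that do not depend on the bin. For maximum budgeted allocation, Kalaitzis et al.\ \cite{KMNPS15} bounded the gap of the Configuration LP by $2\sqrt2-2$.

A scarce pool of large items, which forces some agent onto a private group of small items, is a known device in gap constructions. It appears in \cite{KMNPS15} and in the work of Bansal and Sviridenko on the Santa Claus problem \cite{BS06}. A single round of our construction has this form. Verschae and Wiese \cite{VW14} used a layered construction against the Configuration LP for makespan scheduling.

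Both of our roundings use dependent rounding of bipartite matchings \cite{AS04,GKPS06}. The correlation argument in Lemma~\ref{lem:dep} is the one used for matroids by Chekuri, Vondr\'ak and Zenklusen \cite{CVZ10}. Biasing the probabilities away from the LP values, as we do in Theorem~\ref{thm:general}, goes back at least to the $3/4$-approximations for {\sc Max Sat} of Goemans and Williamson \cite{GW94}.

\medskip
Section~\ref{sec:prel} states the LP and the rounding lemma. Section~\ref{sec:rec} defines $\beta^*$. Sections~\ref{sec:upper}, \ref{sec:exact} and~\ref{sec:general} prove the three theorems, and Section~\ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:prel}

A \emph{configuration} of bin $i$ is a set $C\subseteq A_i$, possibly empty, with $\sum_{j\in C}s_{ij}\le c_i$. The Configuration LP has a variable $\lambda_{i,C}\ge0$ for each of them. Writing $x_{ij}=\sum_{C\ni j}\lambda_{i,C}$, it is
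\begin{align*}
\max\ \sum_{i}\sum_{j\in A_i} w_{ij}x_{ij} & \\
\sum_{C}\lambda_{i,C}&=1 &&\text{for every bin } i,\\
\sum_{i}x_{ij}&\le1 &&\text{for every item } j.
\end{align*}
We call $\sum_i x_{ij}$ the \emph{coverage} of item $j$.

Let $H_i$ be the set of heavy items of bin $i$. A configuration that contains a heavy item contains nothing else. Hence
\begin{equation}\label{eq:compact}
\sum_{k\in H_i}x_{ik}\le1,
\qquad\text{and}\qquad
x_{ij}+\sum_{k\in H_i}x_{ik}\le1\quad\text{whenever $j$ is light for $i$.}
\end{equation}
Our roundings use only \eqref{eq:compact}, nonnegativity and the coverage constraints. These form an LP of polynomial size in $x$ whose value is at least $\LP$, so a suitable $x$ can be computed in polynomial time.

A \emph{fractional matching} between bins and items is a vector $z\ge0$ such that the sums $z(i)=\sum_j z_{ij}$ and $z(j)=\sum_i z_{ij}$ are all at most $1$.

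\begin{lemma}\label{lem:dep}
Given a fractional matching $z$, one can sample in polynomial time a matching that contains each pair $ij$ with probability $z_{ij}$, and that satisfies, for every set $S$ of bins and every item $j$,
\begin{align*}
\Pr[\text{all bins of $S$ are matched}]&\le\prod_{i\in S}z(i),\\
\Pr[\text{all bins of $S$ are matched and $j$ is unmatched}]&\le(1-z(j))\prod_{i\in S}z(i).
\end{align*}
\end{lemma}

\begin{proof}
While some edges are fractional, choose a cycle of fractional edges or, if there is none, a maximal path of them. Add $\Delta$ and $-\Delta$ alternately along it. Here $\Delta$ takes one of the two extreme values that keep all edges in $[0,1]$, with probabilities chosen so that $\E\Delta=0$. Each step makes at least one more edge integral and preserves the expectation of every edge.

Only the sums at the two ends of a path can change. An end has exactly one edge of nonzero value, so $z$ remains a fractional matching.

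Associate the variable $z(i)$ with bin $i$ and the variable $1-z(j)$ with item $j$. If the ends of the path are on the same side, their sums move in opposite directions. If they are on different sides, their sums move in the same direction. In both cases the two associated variables change by opposite amounts. Since
\[
\E[(u+\Delta)(v-\Delta)]=uv-\E\Delta^2\le uv,
\]
no step increases the expectation of a product of distinct variables. At the end, the two products in the statement are the indicators of the two events.
\end{proof}

\section{The Recurrence}\label{sec:rec}

The construction and the rounding are governed by the same inequality, which we isolate here.

\begin{definition}[Admissible functions]\label{def:adm}
Let $h:[0,1]\to(0,1]$ satisfy $h(0)=1$, and put $\rho(m)=m/(m+h(m))$. We call $h$ \emph{admissible} if
\begin{itemize}
\item[(a)] $h(m)$ is nonincreasing;
\item[(b)] $m+h(m)$ is nondecreasing;
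\item[(c)] $h(m)\ge(1-d)\bigl(1-\rho(m-d)\bigr)$ whenever $0\le d\le m\le1$.
\end{itemize}
\end{definition}

In the rounding, $\rho(m)$ will be the probability with which we undertake to assign an item of which an LP fraction $m$ remains.

Define continuous functions $h_k$ and $\rho_k$ on $[0,1]$ by $h_0(m)=1-m$ and
\begin{equation}\label{eq:rec}
\rho_k(m)=\frac{m}{m+h_k(m)},\qquad
h_{k+1}(m)=\max_{0\le d\le m}\,(1-d)\bigl(1-\rho_k(m-d)\bigr).
\end{equation}
The choice $d=m$ shows that $h_{k+1}(m)\ge1-m$. Thus all denominators are at least $1$, and $h_1\ge h_0$. Increasing $h_k$ decreases $\rho_k$ and so increases $h_{k+1}$. It follows that $h_0\le h_1\le h_2\le\dots\le1$. Let $h^*$ be the pointwise limit, and set
\[
\beta^*=\frac1{1+h^*(1)}=\lim_{k\to\infty}\rho_k(1).
\]

\begin{lemma}\label{lem:limit}
The function $h^*$ is admissible.
\end{lemma}

\begin{proof}
We show by induction that every $h_k$ satisfies (a) and (b). This is clear for $h_0$. Suppose that it holds for $h_k$. Then $\rho_k$ is nondecreasing.

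For (a), let $m_1<m_2$ and $0\le d\le m_2$. If $d\le m_1$, then
\[
(1-d)\bigl(1-\rho_k(m_2-d)\bigr)\le(1-d)\bigl(1-\rho_k(m_1-d)\bigr)\le h_{k+1}(m_1).
\]
If $d>m_1$, the left side is at most $1-m_1\le h_{k+1}(m_1)$. Hence $h_{k+1}(m_2)\le h_{k+1}(m_1)$.

For (b), substitute $u=m-d$ to get
\[
m+h_{k+1}(m)=\max_{0\le u\le m}\Bigl[m+(1-m+u)\bigl(1-\rho_k(u)\bigr)\Bigr].
\]
For fixed $u$ the bracket is linear in $m$ with slope $\rho_k(u)\ge0$, and the range of $u$ grows with $m$.

Properties (a) and (b) pass to the limit, and (c) follows by taking limits in \eqref{eq:rec}. Finally, $h^*(0)=1$ and $h^*(m)\ge h_1(1)=1/4>0$.
\end{proof}

We also need an admissible function with a closed form.

\begin{lemma}\label{lem:quad}
The function $h(m)=1-m+cm^2$ with $c=5/18$ is admissible. It has $\rho(1)=18/23$.
\end{lemma}

\begin{proof}
Only (c) needs an argument, and we may assume $m>0$. Put $u=m-d$. Since $\rho(u)=u/(1+cu^2)\ge u-cu^3$, we have
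\[
(1-d)\bigl(1-\rho(u)\bigr)\le1-m+du+c(1-d)u^3 .
\]
Write $u=my$ with $y\in[0,1]$. After division by $m^2$, it suffices to show that
\begin{equation}\label{eq:quad}
y(1-y)+cy^3\cdot m\bigl(1-m(1-y)\bigr)\le c .
\end{equation}

If $y\le1/2$, then $m(1-m(1-y))\le m(1-m/2)\le1/2$. The left side of \eqref{eq:quad} is then at most $1/4+c/16<c$.

If $y\ge1/2$, then $m(1-m(1-y))$ is nondecreasing in $m\in[0,1]$, so it is at most $y$. It remains to check that $y(1-y)\le c(1-y^4)$. This follows if $5y^3+5y^2-13y+5\ge0$. Now
\[
5y^3+5y^2-13y+5=\Bigl(y-\frac23\Bigr)^2\Bigl(5y+\frac{35}3\Bigr)+\Bigl(\frac y3-\frac5{27}\Bigr).
\]
For $y\ge5/9$ both terms are nonnegative. For $1/2\le y\le5/9$ the first term is at least $14/81$ and the second is at least $-1/54$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We work with instances whose LP solution covers every item to the same extent $m\le1$. We first show how one round raises $m$, and then choose the rounds so that $m$ reaches $1$.

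\subsection{One round of the construction}

\begin{definition}
A pair $(m,r)\in(0,1]^2$ is \emph{realizable} if there is a uniform one-or-all instance, with total item profit $W>0$, such that
\begin{itemize}
\item some LP solution gives every item coverage exactly $m$, and
\item $\OPT\le rW$.
\end{itemize}
\end{definition}

If $(1,r)$ is realizable, then the instance has $\LP=W$, and so $\OPT/\LP\le r$.

The pair $(m,m)$ is realizable for every rational $m=p/q\in(0,1]$. Take $p$ bins of capacity $1$ and $q$ items of size and profit $1$, all allowed in all bins. In the LP each bin gives weight $1/q$ to each item, and $\OPT=p$.

\begin{lemma}\label{lem:round}
Let $(m',r')$ be realizable, with $m'$ rational. Let $d>0$ be rational with $m=m'+d\le1$. Then $(m,r)$ is realizable, where
\[
r=\frac{m}{m+(1-d)(1-r')}.
\]
\end{lemma}

\begin{proof}
Let $I'$ realize $(m',r')$ and have total profit $W'$. Choose positive integers $n,q$ with $n(1-d)=qm$, and a number $\sigma$ larger than the total size of the items of $I'$. The new instance consists of:
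\begin{itemize}
\item $n$ disjoint copies $I_1,\dots,I_n$ of $I'$, whose bins keep their allowed sets;
\item $q$ \emph{pool items}, each of size $\sigma$ and profit $(1-r')W'$;
\item $n$ new bins $b_1,\dots,b_n$ of capacity $\sigma$, where $b_t$ allows the pool items and the items of $I_t$.
\end{itemize}
The instance is uniform. The light items of $b_t$ are those of $I_t$, and they fit together, so the instance is one-or-all. Its total profit is
\[
W=nW'+q(1-r')W'=nW'\Bigl(1+\frac{(1-d)(1-r')}{m}\Bigr)=\frac{nW'}{r}.
\]

For the LP solution, use the given solution in each copy. Let $b_t$ give weight $d$ to the set of all items of $I_t$, and weight $(1-d)/q$ to each single pool item. An item of a copy has coverage $m'+d=m$. A pool item has coverage $n(1-d)/q=m$.

Now consider an integer solution, and count the profit packed into $b_t$ and the bins of $I_t$. If $b_t$ holds a pool item, it holds nothing else, and this profit is at most $(1-r')W'+r'W'=W'$. Otherwise these bins hold only items of $I_t$, and the profit is again at most $W'$. Summing over $t$ gives $\OPT\le nW'=rW$.
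\end{proof}

\begin{example}
Start from one bin and three items, which realize $(1/3,1/3)$. A round with $d=1/3$ and $n=q=1$ adds one bin and one item of profit $2$, and realizes $(2/3,3/5)$. A second round with $d=1/3$, $n=3$ and $q=2$ adds two pool items of profit $2$. The result has $9$ bins and $14$ items, with $\LP=19$ and $\OPT\le15$. Its ratio is at most $15/19<4/5$.
\end{example}

\subsection{Choice of the rounds}

Start from $(1/6,1/6)$ and apply Lemma~\ref{lem:round} with $d=1/6$, then $d=4/15$, then $d=2/5$. The successive values of $(1-d)(1-r')$ are $25/36$, $55/111$ and $165/608$. We obtain the realizable pairs
\[
\Bigl(\frac13,\frac{12}{37}\Bigr),\qquad
\Bigl(\frac35,\frac{333}{608}\Bigr),\qquad
\Bigl(1,\frac{608}{773}\Bigr).
\]
The last of these proves Theorem~\ref{thm:upper}.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We first show that the construction approaches $\beta^*$. We then show that every admissible function gives a rounding with ratio $\rho(1)$.

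\subsection{The limit of the construction}

\begin{lemma}\label{lem:approach}
The integrality gap of uniform one-or-all instances is at most $\beta^*$.
\end{lemma}

\begin{proof}
For a sequence $0\le m_0\le\dots\le m_k=1$, put
\[
r_0=m_0,\qquad r_t=\frac{m_t}{m_t+(1-m_t+m_{t-1})(1-r_{t-1})}\quad(1\le t\le k).
\]
If $r_{t-1}\le m_{t-1}$, then the denominator is at least $1+(m_t-m_{t-1})m_{t-1}\ge1$, and so $r_t\le m_t$. By induction all denominators are at least $1$. Hence $r_k$ is a continuous function of the sequence.

Following the maximizers in \eqref{eq:rec} downwards from $m_k=1$ gives a sequence with $r_k=\rho_k(1)$. Approximate it by strictly increasing sequences of positive rationals that end in $1$. For each of them $(1,r_k)$ is realizable by Lemma~\ref{lem:round}. So the gap is at most $\rho_k(1)$ for every $k$.
\end{proof}

\subsection{The rounding procedure}

Fix an admissible $h$ with its function $\rho$. Put $\beta=\rho(1)$ and
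\[
f(m)=\frac1{m+h(m)},\qquad \psi(m)=\frac{1-\beta}{1-\rho(m)} .
\]
Then $\rho(m)=mf(m)$ and $\psi(1)=1$. We record three facts.
\begin{itemize}
\item[(F1)] The function $f$ is nonincreasing and $f\le1$. This follows from (b) and $h(0)=1$.
\item[(F2)] The product $f(m)\psi(m)=(1-\beta)/h(m)$ is nondecreasing, by (a). It is therefore at most $f(1)\psi(1)=\beta$.
\item[(F3)] For $0\le d\le m$ we have $(1-d)f(m)\psi(m)\le\psi(m-d)$. This is (c), rearranged.
\end{itemize}

Let $x$ be an LP solution of a uniform one-or-all instance. For an item $j$, put
\[
a_j=\sum_{i:\ j\text{ light for }i}x_{ij},\qquad
b_j=\sum_{i:\ j\text{ heavy for }i}x_{ij},\qquad
m_j=1-a_j .
\]
The coverage constraint gives $b_j\le m_j$.

The procedure has one stage for each number $\sigma$ that is an item size or a bin capacity, in decreasing order of $\sigma$. Stage $\sigma$ handles the items of size $\sigma$ and the bins of capacity $\sigma$, as follows.
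\begin{enumerate}
\item If an item of the stage is light for a bin that was declared \emph{open} earlier, assign it to one such bin. Call the other items of the stage \emph{pending}.
\item For a bin $i$ of the stage and $j\in H_i$, put $z_{ij}=f(m_j)x_{ij}$ if $j$ is pending, and $z_{ij}=0$ otherwise.
\item Round $z$ by Lemma~\ref{lem:dep}. Each matched bin receives its item and is declared \emph{closed}. The other bins of the stage are declared open.
\end{enumerate}
By (F1), $z$ is a fractional matching. A closed bin holds one item and an open bin holds only light items, so the assignment is feasible.

The bins for which $j$ is light have capacity larger than the size of $j$, so they all belong to earlier stages than $j$. Thus $j$ is pending exactly when all these bins are closed.

\subsection{The invariant}

\begin{lemma}\label{lem:inv}
Let $S$ be a set of bins. Let $(y_i)_{i\in S}$ be numbers with $0\le y_i\le1-\sum_{j\in H_i}x_{ij}$ and $y(S):=\sum_{i\in S}y_i\le1$. Then
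\[
\Pr[\text{all bins of $S$ are closed}]\le\psi\bigl(1-y(S)\bigr).
\]
In particular, $\Pr[j\text{ is pending}]\le\psi(m_j)$ for every item $j$.
\end{lemma}

\begin{proof}
The second claim is the first one applied to the bins for which $j$ is light, with $y_i=x_{ij}$. This choice is allowed by \eqref{eq:compact}. The first claim is trivial for $S=\emptyset$.

For nonempty $S$, let $S_{\rm last}$ consist of the bins of $S$ that belong to the latest stage meeting $S$. Define the random variable
\[
Z(S)=\mathbf 1[\text{all bins of $S\setminus S_{\rm last}$ are closed}]\cdot\prod_{i\in S_{\rm last}}z(i).
\]
It lies in $[0,1]$ and is determined before the matching of that stage is sampled. Apply Lemma~\ref{lem:dep} conditionally on the earlier stages. This gives
\[
\Pr[\text{all bins of $S$ are closed}]\le\E Z(S).
\]
We prove that $\E Z(S)\le\psi(1-y(S))$, by induction on the latest stage meeting $S$ and, within a stage, on $|S|$.

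Pick $i\in S_{\rm last}$ and put $m=1-y(S\setminus\{i\})$. Write $Z(S)=Z'\cdot z(i)$. If $|S_{\rm last}|\ge2$, then $Z'=Z(S\setminus\{i\})$. Otherwise $Z'$ is the indicator that all bins of $S\setminus\{i\}$ are closed. In both cases $0\le Z'\le1$, and $\E Z'\le\psi(m)$ by induction.

Let $j\in H_i$. The bins for which $j$ is light belong to earlier stages than $i$, so induction also gives $\Pr[j\text{ is pending}]\le\psi(m_j)$. Therefore
\[
\E Z(S)=\sum_{j\in H_i}x_{ij}f(m_j)\,\E\bigl[Z'\cdot\mathbf 1[j\text{ is pending}]\bigr]
\le\sum_{j\in H_i}x_{ij}f(m_j)\min\{\psi(m),\psi(m_j)\}.
\]
If $m_j\ge m$, then $f(m_j)\psi(m)\le f(m)\psi(m)$ by (F1). If $m_j\le m$, then $f(m_j)\psi(m_j)\le f(m)\psi(m)$ by (F2). Since $y_i\le m$, we can apply (F3) and conclude that
\[
\E Z(S)\le(1-y_i)f(m)\psi(m)\le\psi(m-y_i)=\psi\bigl(1-y(S)\bigr).\qedhere
\]
\end{proof}

\subsection{The expected profit}

\begin{lemma}\label{lem:profit}
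Every item $j$ is assigned with probability at least $\beta(a_j+b_j)$.
\end{lemma}

\begin{proof}
An item that is not pending is assigned. A pending item is matched with conditional probability $f(m_j)b_j\le1$. By Lemma~\ref{lem:inv} and (F2), the probability that $j$ remains unassigned is at most
\begin{align*}
\psi(m_j)\bigl(1-f(m_j)b_j\bigr)
&=\psi(m_j)\bigl(1-\rho(m_j)\bigr)+f(m_j)\psi(m_j)(m_j-b_j)\\
&\le(1-\beta)+\beta(1-a_j-b_j)\\
&=1-\beta(a_j+b_j).\qedhere
\end{align*}
\end{proof}

Profits do not depend on the bin, so the expected profit is at least $\beta$ times the value of $x$.

Take $h=h^*$, which is admissible by Lemma~\ref{lem:limit}. Then the gap of the class is at least $\beta^*$, and by Lemma~\ref{lem:approach} it equals $\beta^*$. Theorem~\ref{thm:upper} now gives $\beta^*\le608/773$. With the function of Lemma~\ref{lem:quad}, the procedure runs in polynomial time and has ratio $18/23$, which also shows that $\beta^*\ge18/23$. Theorem~\ref{thm:exact} follows.

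\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Put $z_{ij}=\frac34x_{ij}$ for $j\in H_i$, and $z_{ij}=0$ for all other pairs. Round $z$ once, by Lemma~\ref{lem:dep}. Give each matched item to its bin. Give each unmatched item to the most profitable unmatched bin for which it is light, if there is one. The assignment is feasible because the instance is one-or-all.

The matched pairs have expected profit $\frac34\sum_i\sum_{j\in H_i}w_{ij}x_{ij}$. It remains to account for the light pairs.

Fix an item $j$ and a set $S$ of bins for which $j$ is light. Put $a=\sum_{i\in S}x_{ij}$. The coverage constraint gives
\[
1-z(j)\ge1-\tfrac34(1-a)=\frac{1+3a}{4}.
\]
For $i\in S$, inequality \eqref{eq:compact} and the identity $4-3(1-t)(1+3t)=(3t-1)^2$ give
\[
z(i)\le\tfrac34(1-x_{ij})\le\frac1{1+3x_{ij}} .
\]
Hence $\prod_{i\in S}z(i)\le1/(1+3a)$. By Lemma~\ref{lem:dep},
\begin{align}
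\Pr[\text{$j$ and some bin of $S$ are unmatched}]
&\ge(1-z(j))\Bigl(1-\prod_{i\in S}z(i)\Bigr)\notag\\
&\ge\frac{1+3a}4\cdot\frac{3a}{1+3a}=\frac34\,a.\label{eq:prefix}
\end{align}

Number the bins for which $j$ is light as $1,\dots,k$, so that $w_{1j}\ge\dots\ge w_{kj}$, and put $w_{k+1,j}=0$. The event in \eqref{eq:prefix} for $S=\{1,\dots,t\}$ is the event that $j$ is given to one of the first $t$ bins, ties being broken by this numbering. So the expected profit of $j$ as a light item is at least
\[
\sum_{t=1}^k(w_{tj}-w_{t+1,j})\cdot\frac34\sum_{i=1}^tx_{ij}=\frac34\sum_{i=1}^kw_{ij}x_{ij}.
\]
Summing over the items proves Theorem~\ref{thm:general}.

\section{Discussion}\label{sec:disc}

The integrality gap of the Configuration LP for \gap\ is at most $\beta^*<0.7866$. We have not determined it. Our roundings show what a worse family of instances would need. To go below $\beta^*$, it must use bin-dependent sizes or profits, or bins whose light items do not fit together. To go below $3/4$, it must use bins of the latter kind.

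Such bins are also the obstacle to extending Theorem~\ref{thm:exact}. In our rounding an open bin accepts all its light items, so it is enough to control the probability that a set of bins is closed. A general knapsack must choose among its light items, and the invariant would have to record how much room is left. We do not know whether $\beta^*$ remains the gap for all uniform instances, or for \gap\ itself.

\end{document}
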